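\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Stability of global self-similar solutions]{Unconditional stability of global self-similar waves and wave maps under non-symmetric perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the forward-in-time stability of every smooth, decaying, radial self-similar solution of the cubic wave equation in every dimension $d\ge5$. Under arbitrary perturbations that are small in the critical Sobolev space, such a solution is stable with scattering on an analytic manifold. The co-dimension of this manifold equals the number of intersections with the singular static solution inside the light cone. No spectral assumption is needed, because we show that threshold resonances never occur. The same holds for co-rotational wave maps into $\Sp^n$, $n\ge3$. We also prove stability for the full wave maps system without symmetry at critical regularity; for $n=3$ this uses two angular derivatives.
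\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cubic wave equation}
Write $\Box=\partial_t^2-\Delta$ and $u[t]=(u(t),\partial_tu(t))$. The equation
\begin{equation}\label{NLW}
\Box u=u^3,\qquad x\in\R^d,\quad d\ge5,
\end{equation}
is preserved by $u\mapsto\lambda u(\lambda t,\lambda x)$. Its critical space is $\mc H=\dot H^s\times\dot H^{s-1}(\R^d)$ with $s=\frac d2-1>1$. We study, for $t\to\infty$, the class of self-similar solutions considered by Sanwal, Sch\"orkhuber and Wallauch \cite{SSW}.

\begin{definition}
A solution $u^*=t^{-1}U(|x|/t)$ of \eqref{NLW} on $t>0$ is \emph{admissible} if $0\neq U\in C^\infty([0,\infty))$ and $U(\rho)\to0$ as $\rho\to\infty$. Its \emph{index} $N$ is the number of $\rho\in(0,1)$ with $\rho|U(\rho)|=\sqrt{d-3}$.
\end{definition}

Thus $N$ counts intersections with the static solution $\sqrt{d-3}/|x|$ inside the light cone. The explicit profile of Glogi\'c and Sch\"orkhuber \cite{GS},
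\begin{equation}\label{explicit}
U(\rho)=\frac{2\sqrt{2(d-1)(d-4)}}{d-4+3\rho^2},
\end{equation}
has $N=1$ for $d=5,6$ and $N=0$ for $d\ge7$. An infinite family in $d=5$ is constructed in \cite{DD}.

\subsubsection{Main result}

\begin{theorem}\label{thm:NLW}
Let $d\ge5$ and let $u^*$ be admissible. Then $N<\infty$, and there are $\delta>0$, functions $\mb h_1,\dots,\mb h_N\in C_c^\infty(\B_1)^2$ and a real-analytic map $\mu:\{\mb f\in\mc H:\|\mb f\|_{\mc H}<\delta\}\to\R^N$ with the following properties.
\begin{enumerate}
\item If $\|\mb f\|_{\mc H}<\delta$, the solution of \eqref{NLW} with $u[1]=u^*[1]+\mb f+\sum_j\mu_j(\mb f)\mb h_j$ exists for all $t\ge1$, and
\[
|\mu(\mb f)|+\sup_{t\ge1}\|u[t]-u^*[t]\|_{\mc H}\lesssim\|\mb f\|_{\mc H}.
\]
\item For this solution there is a free wave $v$ with $\|u[t]-u^*[t]-v[t]\|_{\mc H}\to0$ as $t\to\infty$.
\item The set $\mc M=\mu^{-1}(0)$ is an analytic submanifold of co-dimension exactly $N$. Every solution on $[1,\infty)$ with $\sup_{t\geq1}\|u[t]-u^*[t]\|_{\mc H}<\delta$ satisfies $u[1]-u^*[1]\in\mc M$.
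\end{enumerate}
\end{theorem}

\begin{remark}
A solution is a function $u=u^*+\phi$ with $\phi[\cdot]$ continuous in $\mc H$ and with $\Box\phi$, locally in time, in the space $\mc F\supset L^1\dot H^{s-1}$ defined in \eqref{norms}. The corrections are supported in the unit ball, so they do not affect the region $|x|>t$.
\end{remark}

\subsubsection{Related results}
The closest result is \cite{SSW}. It treats $d=6$ and radial perturbations. Assuming that zero is not a resonance of the linearisation, it shows that $u$ stays close to $u^*$ after an unspecified finite number of corrections. Without that assumption it gives stability in $|x|>t$. The assumption is not verified there for any solution of \eqref{NLW}, and the extension to $d\ge5$ is stated as an expectation. Theorem \ref{thm:NLW} removes the restriction on the dimension, the symmetry and the spectral assumption. It also adds scattering and the exact co-dimension. Other stable global solutions of infinite critical norm were constructed by Krieger and Schlag \cite{KS}.

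\subsection{Wave maps}
For $n\ge3$, a map $u:I\times\R^n\to\Sp^n$ is a wave map if
\begin{equation}\label{WM}
\Box u+(|\partial_tu|^2-|\nabla u|^2)u=0 .
\end{equation}
It is co-rotational if $u=(\frac x{|x|}\sin f,\cos f)$ with $f=|x|\varphi(t,|x|)$. Then $\varphi$ solves the radial equation
\begin{equation}\label{CR}
\Box\varphi+(n-1)\frac{\sin(2|x|\varphi)-2|x|\varphi}{2|x|^3}=0,\qquad x\in\R^{n+2}.
\end{equation}

\begin{definition}
A co-rotational wave map $u^*$ on $t>0$ is \emph{admissible} if $\varphi^*=t^{-1}U(|x|/t)$ with $0\ne U\in C^\infty([0,\infty))$. Its \emph{index} $N$ is the number of $\rho\in(0,1)$ with $\rho|U(\rho)|=\pi/2$.
\end{definition}

The ground state $f=2\arctan(\rho/\sqrt{n-2})$ of \cite{TS,BB} has $N=0$. Infinite families exist for $3\le n\le6$ \cite{B,BBM}.

\begin{theorem}\label{thm:CR}
For every $n\ge3$ and every admissible $\varphi^*$, Theorem \ref{thm:NLW} holds for \eqref{CR} in the radial part of $\dot H^{n/2}\times\dot H^{n/2-1}(\R^{n+2})$.
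\end{theorem}

For general perturbations we take $s=\frac n2$ and use the scale-invariant family of norms
\begin{equation}\label{Ht}
\|(f_0,f_1)\|_{\mc H_t}=\|(\nabla f_0,f_1)\|_{\dot H^{s-1}}+\|(t+|x|)^{-s}f_0\|_{L^2}.
\end{equation}
The last term controls the averages that $\dot H^{n/2}$ does not see. For co-rotational perturbations it is dominated by the norm of Theorem \ref{thm:CR}, by Hardy's inequality. Put $\|\mb f\|_*=\|\mb f\|_{\mc H_1}$ if $n\ge4$. If $n=3$, put $\|\mb f\|_*=\sum_{j\le2}\|\Omega^j\mb f\|_{\mc H_1}$, where $\Omega$ ranges over the rotation fields $x_i\partial_l-x_l\partial_i$.

\begin{theorem}\label{thm:WM}
Let $n\ge3$ and let $u^*$ be admissible. There are $\delta>0$ and smooth $\mathfrak{so}(n+1)$-valued functions $\mathsf H_1,\dots,\mathsf H_N$ of $(t,x)$, compactly supported in $|x|<1$, with the following property. Let $(u_0,u_1):\R^n\to T\Sp^n$ be such that $\mb f=(u_0,u_1)-u^*[1]$ is a Schwartz function with $\|\mb f\|_*<\delta$. Then there is $\mu\in\R^N$ such that, with $M=\exp\sum_j\mu_j\mathsf H_j$, the solution of \eqref{WM} with
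\[
u[1]=(Mu_0,\ Mu_1+\partial_tM\,u_0)\big|_{t=1}
\]
is smooth on $[1,\infty)\times\R^n$ and satisfies
\[
|\mu|+\sup_{t\ge1}\|u[t]-u^*[t]\|_{\mc H_t}\lesssim\|\mb f\|_* .
\]
Moreover, $(u,t\partial_tu)(t,t\,\cdot)\to u^*[1]$ in $H^1_{\rm loc}\times L^2_{\rm loc}$ as $t\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
The following solutions are asymptotically stable with no correction of the data: the wave maps ground state for $n\ge3$, the solution \eqref{explicit} for $d\ge7$, and all admissible solutions for $n\ge7$ or $d\ge13$.
\end{corollary}

We have not removed the angular derivatives for $n=3$ in Theorem \ref{thm:WM}. For wave maps, scattering and the optimality of $N$ are proved only in the co-rotational class.

\subsubsection{Related results for the wave maps equation}
In \cite{SSW}, the conditional result described above is also proved for \eqref{CR} with $n=4$, and its hypothesis is checked for the ground state. Bonk and Donninger \cite{BD} prove asymptotic stability of the ground state for odd $n$, inside a forward cone, under co-rotational hyperboloidal perturbations of higher regularity. See \cite{CK} for other large global co-rotational solutions, and \cite{DM} for stability of the ground state blowup without symmetry. Critical perturbations of constant maps are treated in \cite{Tao,SS,Tat}.

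\subsection{Notation and function spaces}
From now on $d$ is the space dimension for both equations. Thus $s=\frac d2-1$ for \eqref{NLW}, while $d=n$ and $s=\frac d2$ for \eqref{WM}. We put $\beta=s-\frac d2$ and $m=2s-1\ge2$. We write $\mc H=\mc H_1$; for \eqref{NLW} this agrees with the earlier definition by Hardy's inequality.

Let $X=(t,x)$, with Euclidean length $|X|$, and let $\partial=(\partial_t,\nabla)$. Indices are raised with signature $(+,-,\dots,-)$, and $Z$ denotes the rotations and Lorentz boosts. The class $\mc S^a$ consists of the smooth functions on $\{t\ge0\}\setminus\{0\}$ that are homogeneous of degree $a$. The $P_k$, $k\in\mathbb Z$, are radial Littlewood--Paley projections. We write $\phi^{(k)}(X)=\phi(2^{-k}X)$ and, for a sequence $a$, $\tilde a_k=\sum_j2^{-|k-j|/4}a_j$. With $Q_l=[1,2^l]\times\B_{2^l}$ for $l\ge1$, set
\begin{equation}\label{norms}
\begin{gathered}
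y_l(\phi)=2^{-ls}\big\||\phi|+2^l|\partial\phi|\big\|_{L^\infty L^2(Q_l)},\qquad \|\phi\|_Y=\|y_l(\phi)\|_{\ell^2},\\
\|F\|_{\mc F}=\big\|2^{k(s-1)}\|P_kF\|_{L^1L^2}\big\|_{\ell^2}.
\end{gathered}
\end{equation}
The $Y$ norm bounds the last term of \eqref{Ht} uniformly in $t$.

\subsection{Plan of the paper}
Section \ref{s2} puts both linearised equations in a common form. Section \ref{s3} proves local energy decay and identifies the non-decaying modes with eigenfunctions of a self-adjoint operator $H$ on hyperbolic space. Section \ref{s4} shows that $H$ has trivial kernel and exactly $N$ negative eigenvalues. In the symmetric case, the self-adjoint reduction and the Sturm count by the time-translation mode are known \cite{B,DA,BBM,BD,SSW}. That count gives $N$ eigenvalues below $m-1$; the new point is that all of them are negative.

Section \ref{s5} derives Strichartz estimates from local energy decay, without constructing a resolvent. Section \ref{s6} treats the nonlinearities. For wave maps we prescribe a path of tangent vectors, indexed by frequency, and roll it onto the sphere. This adapts Tao's frames obtained by parallel transport along regularisations of the map \cite{Tao,Tao2}, and it reduces the problem to a contraction.

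\section{Reformulation of the problem}\label{s2}

For admissible solutions, $\rho U(\rho)$ is a smooth function of $1/\rho$ near $\rho=\infty$; see \cite[Theorem 3.1]{KW} and \cite[Appendix]{SSW}. Hence $u^*\in\mc S^\beta$.

\subsection{Cubic wave equation}
The difference $\phi=u-u^*$ solves
\begin{equation}\label{pert}
J\phi=3u^*\phi^2+\phi^3,\qquad J=\Box-3(u^*)^2 .
\end{equation}

\subsection{The wave maps equation}
Let $e$ be the north pole. Split $\mathfrak{so}(n+1)=\mathfrak k\oplus\mathfrak p$ orthogonally, where $\mathfrak k$ annihilates $e$, and identify $\mathfrak p$ with $\R^n$ by $\Phi\mapsto\Phi e$. Suppose $u=Re$ with $R$ valued in $SO(n+1)$, and write $\omega_\alpha=R^{-1}\partial_\alpha R=A_\alpha+q_\alpha\in\mathfrak k\oplus\mathfrak p$. Then $\partial_\alpha u=Rq_\alpha e$ and
\begin{equation}\label{tension}
\Box u+(\partial^\alpha u\cdot\partial_\alpha u)u=R\,w\,e,\qquad w=D^\alpha q_\alpha,\quad D_\alpha=\partial_\alpha+[A_\alpha,\cdot\,].
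\end{equation}
If $R$ depends on a parameter and $\partial_\sigma R=R\Phi$ with $\Phi\in\mathfrak p$, then
\begin{equation}\label{var}
\partial_\sigma\omega_\alpha=\partial_\alpha\Phi+[\omega_\alpha,\Phi],\qquad
\partial_\sigma w=J_\omega\Phi:=D^\alpha D_\alpha\Phi+[[q^\alpha,\Phi],q_\alpha].
\end{equation}
For $u^*$ we take $R^*=\exp(fx/|x|)\in\mc S^0$, with form $\omega^*=A^*+q^*$, and put $J=J_{\omega^*}$. Homogeneity gives $X^\alpha\omega^*_\alpha=0$.

\subsection{The common form}
In both cases
\[
J=D^\alpha D_\alpha-W,\qquad D_\alpha=\partial_\alpha+A_\alpha,
\]
where $W\in\mc S^{-2}$ is symmetric, $A_\alpha\in\mc S^{-1}$ is skew-symmetric, and $X^\alpha A_\alpha=0$. If $B_\alpha\in\mc S^{-1}$ and $X^\alpha B_\alpha=0$, then
\begin{equation}\label{null}
B^\alpha\partial_\alpha=|X|^{-2}\sum_{\alpha'}X_{\alpha'}B^\alpha(X_{\alpha'}\partial_\alpha-X_\alpha\partial_{\alpha'})
\end{equation}
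is a combination of the fields $Z$ with coefficients in $\mc S^{-2}$.

Let $\varrho=(t^2-|x|^2)^{1/2}$ and $\Hy=\{\varrho=1,\,t>0\}$, with geodesic radius $r$. Let $\Delta_A$ be the covariant Laplacian on $\Hy$ and put
\[
H=-\Delta_A-W|_{\Hy}+\beta(\beta+d-1).
\]
This operator is essentially self-adjoint on $C_c^\infty(\Hy)$, and for $\psi$ homogeneous of degree zero
\begin{equation}\label{sep}
J(\varrho^{\beta+\lambda}\psi)=\varrho^{\beta+\lambda-2}\big(H+\lambda(\lambda+m)\big)\psi .
\end{equation}
Kato's inequality gives $H+W\ge\frac{(d-1)^2}4+\beta(\beta+d-1)=\frac{m^2}4$. Also $W|_{\Hy}=O(e^{-2r})$.

\section{The linearised evolution}\label{s3}

Let $\mc E=\dot H^1\times L^2$. The inequalities of Kato and Hardy give $\|D\phi(t)\|_{L^2}\simeq\|\phi[t]\|_{\mc E}$, uniformly in $t>0$. The equation $J\phi=F$ is well posed in $\mc E$ and has finite speed of propagation. Since $[D_\alpha,D_{\alpha'}]\in\mc S^{-2}$, the energy identity yields
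\begin{equation}\label{energy}
\tfrac{d}{dt}\|D\phi\|_{L^2}\lesssim\|J\phi\|_{L^2}+\||X|^{-2}\phi\|_{L^2}.
\end{equation}
The same holds with all norms restricted to $|x|\ge t-1$. For $J\phi=0$ and $t=e^\tau$, define a strongly continuous group on $\mc E$ by
\[
\mb S(\tau)\phi[1]=t^{-\beta}(\phi,t\partial_t\phi)(t,t\,\cdot),\qquad\text{so that}\qquad
\|\mb S(\tau)\phi[1]\|_{\mc E}=t^{1-s}\|\phi[t]\|_{\mc E}.
\]

\subsection{Spectral analysis}

\begin{proposition}\label{spec}
There is an invariant splitting $\mc E=\mc E_+\oplus\mc E_-$ such that $\mb S(\tau)$ decays exponentially on $\mc E_-$ and $\dim\mc E_+<\infty$. The space $\mc E_+$ is spanned by the data of the solutions $1_{|x|<t}\,\varrho^{\beta+\lambda}\psi$, where $\lambda\ge0$, $\psi\in L^2(\Hy)$ and $H\psi=-\lambda(\lambda+m)\psi$.
\end{proposition}

\begin{proof}
Suppose $J\phi_j=0$ and $\phi_j[1]\rightharpoonup0$. Then $\||X|^{-2}\phi_j(t)\|_{L^2}\to0$ for each $t$, by Rellich's theorem and Hardy's inequality. By \eqref{energy}, the essential norm of $\mb S(\tau)$ is therefore $O(e^{(1-s)\tau})$. So $\mb S$ is quasi-compact. By \cite[Section V.3]{EN} the splitting exists, with $\mc E_+$ spanned by the generalised eigenvectors of the generator for $\Re\lambda\ge0$.

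Put $b=\beta+\lambda$. An eigenvector gives a solution $\phi_0=t^bf_0(x/t)$ on $t>0$. A Jordan chain gives a further solution $\phi_1=t^b(f_1+f_0\log t)(x/t)$. The energies of both tend to zero as $t\to0$. The coefficients of $J$ are bounded on backward cones with vertex in $|x|>t$, so both solutions vanish in $|x|>t$.

On the shell $t-1\le|x|\le t$, $t\geq2$, Poincar\'e's inequality now gives $\|\phi_i\|_{L^2}\lesssim\|D\phi_i\|_{L^2}$. By \eqref{energy} these norms stay bounded as $t\to\infty$. After rescaling, this reads
\[
\int_{1-|\xi|\le\epsilon}|f_i|^2d\xi\lesssim\epsilon^{2\Re b+d}\log^2\epsilon .
\]
On $\Hy$, with $\xi=x/t$, we have $t=(1-|\xi|^2)^{-1/2}$ and volume form $t^{d+1}d\xi$. The shell $1-|\xi|\simeq\epsilon$ thus contributes $O(\epsilon^{\Re\lambda+m/2}\log^2\epsilon)$ to the squared norm of $\psi_i=\phi_i|_{\Hy}$. Hence $\psi_i\in L^2$. By \eqref{sep} and its $\lambda$-derivative,
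\[
(H+\lambda(\lambda+m))\psi_0=0,\qquad(H+\lambda(\lambda+m))\psi_1=-(2\lambda+m)\psi_0 .
\]
Self-adjointness shows that $\lambda$ is real and that there is no Jordan chain.

Conversely, let $\psi$ be an eigenfunction as in the statement. Agmon's estimate \cite{A} gives $e^{\kappa r}(|\psi|+|\nabla\psi|)\in L^2$ for all $\kappa<\lambda+\frac m2$. Put $\phi=1_{|x|<t}\varrho^b\psi$. Since $e^{-2r}\simeq1-|\xi|$,
\[
\int_{1-|x|\simeq\epsilon}\big(|\partial\phi(1)|^2+\epsilon^{-2}|\phi(1)|^2\big)dx\lesssim\epsilon^{2\kappa-1}.
\]
We may take $\kappa>\frac12$, so $\phi[1]\in\mc E$ and $\phi/(t-|x|)\in L^2_{\rm loc}$. Let $\chi_\epsilon=\chi((t-|x|)/\epsilon)$ cut off a neighbourhood of the cone. Then
\[
J(\chi_\epsilon\phi)=(\partial_t+\partial_{|x|})(2\epsilon^{-1}\chi'\phi)+O(\epsilon^{-1}|\chi'\phi|)\to0
\]
in distributions. Hence $J\phi=0$.
\end{proof}

The resonances at zero of \cite{SSW} correspond to symmetric elements of $\ker H$, where symmetric means radial or co-rotational. The following result, proved in Section \ref{s4}, excludes them.

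\begin{proposition}\label{index}
$H$ has trivial kernel and exactly $N<\infty$ negative eigenvalues, counted with multiplicity. Their eigenfunctions are symmetric.
\end{proposition}

\subsection{Local energy decay}
Let $\mb P$ be the projection onto $\mc E_+$ along $\mc E_-$. Since $\mc E_+\subset H^1_0(\B_1)\times L^2(\B_1)$, we can fix real symmetric $\mb h_1,\dots,\mb h_N\in C_c^\infty(\B_1)^2$ such that the $\mb P\mb h_j$ form a basis of $\mc E_+$.

\begin{proposition}\label{LED}
For $\mb f\in\mc H$ and $F\in\mc F$ there is exactly one $\mu\in\R^N$ for which the solution of $J\phi=F$, $\phi[1]=\mb f+\sum\mu_j\mb h_j$ lies in $Y$. It satisfies $|\mu|+\|\phi\|_Y\lesssim\|\mb f\|_{\mc H}+\|F\|_{\mc F}$. Moreover, on $[1,T]$ and uniformly in $T$, every solution satisfies
\begin{equation}\label{twosided}
\|\phi\|_Y\lesssim\|\phi[1]\|_{\mc H}+\|J\phi\|_{\mc F}+\|\partial\phi(T)\|_{\dot H^{s-1}}.
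\end{equation}
\end{proposition}

\begin{proof}
Split $\mb f$ and $F$ smoothly into pieces $\mb f_l$, $F_l$ supported in $2^{l-1}\le|X|\le2^{l+1}$, $l\ge0$. Put $a_l=2^{l(1-s)}(\|\mb f_l\|_{\mc E}+\|F_l\|_{L^1L^2})$. Bernstein's inequality gives
\[
\|F_l\|_{L^1L^2}\lesssim\sum_k\min(1,2^{(k+l)d/2})\|P_kF\|_{L^1L^2}.
\]
As $0<s-1<\frac d2$, this and Hardy's inequality yield $\|a\|_{\ell^2}\lesssim\|\mb f\|_{\mc H}+\|F\|_{\mc F}$.

Let $\phi_l$ be the solution with data $\mb f_l$ and source $F_l$. It is supported in $t+|x|\ge2^{l-1}$. So \eqref{energy} gives $\|\phi_l[t]\|_{\mc E}\lesssim2^{l(s-1)}a_l$ for $t\le2^{l+1}$, after which $F_l=0$. Let $\phi_l^+$ be the homogeneous solution obtained by applying $\mb P$ to the rescaled data of $\phi_l$ at time $2^{l+1}$. By Propositions \ref{spec} and \ref{index}, there is $\epsilon\in(0,s-1)$ with
\begin{align*}
t^{1-s}\|\phi_l^+[t]\|_{\mc E}&\lesssim(t/2^l)^\epsilon a_l&&(t\le2^{l+1}),\\
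t^{1-s}\|(\phi_l-\phi_l^+)[t]\|_{\mc E}&\lesssim(2^l/t)^\epsilon a_l&&(t\ge2^{l+1}).
\end{align*}
Hence $y_j(\phi_l-\phi_l^+)\lesssim2^{-\epsilon|j-l|}a_l$. The sum $\phi^-=\sum_l(\phi_l-\phi_l^+)$ solves $J\phi^-=F$ with data $\mb f-\mb g$, where $\mb g\in\mc E_+$, and $\|\phi^-\|_Y+\|\mb g\|_{\mc E}\lesssim\|a\|_{\ell^2}$. Choose $\mu$ with $\mb P\sum\mu_j\mb h_j=-\mb g$, and add the decaying solution with data $(1-\mb P)\sum\mu_j\mb h_j$. The vector $\mu$ is unique because non-zero solutions with data in $\mc E_+$ do not lie in $Y$.

For \eqref{twosided}, extend $J\phi$ by zero and write $\phi=\phi^-+\phi^+$ with $\phi^+[1]\in\mc E_+$. On $[1,T]$ we have
\[
\|\phi^+\|_Y\lesssim T^{1-s}\|\partial\phi^+(T)\|_{L^2(\B_T)}\lesssim\|\partial\phi(T)\|_{\dot H^{s-1}}+\|\phi^-\|_Y.\qedhere
\]
\end{proof}

\section{ODE analysis and absence of resonances}\label{s4}

We now prove Proposition \ref{index}. Notation introduced in this section is local to it. Let $f=\rho U(\rho)$; by symmetry we may assume $U(0)>0$. Inside the cone put $y=t/|x|=\coth r=\cosh z$, so that $z=0$ is the cone and $z=\infty$ is the axis. Set
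\[
\gamma=\tfrac{m-1}2,\qquad C=\coth z,\qquad\sigma=C^2-1 .
\]
Write $f=\sqrt m(1+h)$ for \eqref{NLW} and $2f=\pi+h$ for \eqref{WM}. The profile equation becomes
\begin{equation}\label{ode}
h''-2\gamma Ch'+g(h)=0,\qquad g(h)=mh(1+h)(2+h)\quad\text{resp.}\quad g(h)=m\sin h .
\end{equation}
As $z\to\infty$ we have $h-h_\infty\sim ae^{-z}$, with $a>0$ and $h_\infty=-1$ resp.\ $-\pi$. The index $N$ is the number of zeros of $h$ in $(0,\infty)$.

With $-z$ as time, \eqref{ode} is an oscillator with friction at least $2\gamma$ that starts from the rim of a potential well. Its energy decreases. Hence $f>0$, and also $f<\pi$ for wave maps, up to and including the cone. In particular $g(h)$ has the sign of $h$.

\subsection{Non-symmetric modes}

\begin{lemma}\label{nonsym}
On the orthogonal complement of the symmetric functions, $H\ge0$ and $H$ has no kernel.
\end{lemma}

\begin{proof}
We use Jacobi's identity. If a radial matrix Schr\"odinger operator has an invertible solution matrix $\mb U$ on $r>0$ with $\mb U^T\mb U_r$ symmetric, its quadratic form is $\int|\mb U(\mb U^{-1}\psi)_r|^2$. It is then non-negative, and its kernel consists of combinations of the columns of $\mb U$.

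For \eqref{NLW}, the function $w=u^*|_{\Hy}>0$ solves $-\Delta w=(d-2)w+w^3$, so $w_r<0$. By Lorentz invariance, $w_r$ solves the radial equation $H\psi=0$ for spherical harmonics of degree one. It is not in $L^2$, since $|w_r|\simeq e^{-r}$ at infinity. Higher degrees only increase the form.

For \eqref{WM}, $H$ is the second variation of the harmonic map $u^*|_{\Hy}$. Write a variation as $A\,\partial_f+B$ with $B$ tangent to $\Sp^{n-1}$. The form is the integral over $\Hy$ of
\[
A_r^2+|B_r|^2-f_r^2|B|^2+\frac{|\nabla A|^2+m\cos(2f)A^2+|\nabla B|^2+(1-m\sin^2f)|B|^2+4\cos f\,A\operatorname{div}B}{\sinh^2r},
\]
where $\nabla$ and $\operatorname{div}$ act on $\Sp^{n-1}$. Divergence-free fields $B$ decouple, and among them Killing fields have the smallest form. For Killing fields, rotations of the target give the solution $\sin f>0$, which is not in $L^2$.

The remaining modes are $A=\psi_1\mathsf Y$, $B=\psi_2\nabla\mathsf Y/\sqrt L$, where $-\Delta\mathsf Y=L\mathsf Y$ and $L\ge m$. The $L$-dependent part of the numerator is $L(\psi_1^2+\psi_2^2)-4\sqrt L\cos f\,\psi_1\psi_2$, which increases with $L\ge1$. So it suffices to take $L=m$. Rotations of the target and Lorentz boosts then give the solution matrix
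\[
\mb U=\begin{pmatrix}1&f_r\\ \sqrt m\cos f&\sqrt m\sin f\coth r\end{pmatrix},\qquad
\det\mb U=-\sqrt m\,\sinh r\Big(\frac{\sin f}{\sinh r}\Big)_r .
\]
Its columns are regular at $r=0$, so $\mb U^T\mb U_r$ is symmetric. The harmonic map equation gives
\[
\Big(\sinh^{m+2}r\,\Big(\frac{\sin f}{\sinh r}\Big)_r\Big)_r=-(n+|du^*|^2)\sinh^{m+1}r\,\sin f<0 .
\]
Thus $\det\mb U>0$. Finally, $\mb U$ has an invertible limit as $r\to\infty$, so no non-zero combination of its columns lies in $L^2$.
\end{proof}

\subsection{Symmetric modes}
On symmetric functions, $H$ is unitarily equivalent to the Sturm--Liouville operator
\[
H_0=-\sinh^2z\,\big(\partial_z^2-2\gamma C\partial_z+g'(h)\big)\quad\text{in }L^2(\sinh^{-m-1}z\,dz).
\]
Differentiating \eqref{ode} in $z$ and in $a$ gives $H_0h'=(m-1)h'$ and $H_0\psi=0$, where $\psi=\partial_ah$. Both functions are regular on the axis. By the oscillation theorem \cite[Section 14]{W}, their numbers of zeros are the numbers of eigenvalues below $m-1$ and below $0$, respectively. Proposition \ref{index} therefore follows from Lemma \ref{nonsym} and the next lemma.

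\begin{lemma}\label{zeros}
$N$ is finite, $h'$ has exactly $N$ zeros in $(0,\infty)$, and $\psi$ has at least $N$.
\end{lemma}

The proof shows that the zeros of $\psi$ lag only slightly behind those of $h'$, and that smoothness at the cone leaves room for the last one. The constants it needs are collected in Table \ref{tab}. They come from the closed formulas below; no differential equation is solved numerically.

\begin{table}[ht]
\begin{tabular}{ll|ccc|c|cc|cc}
&$m$&$V_-$&$V_+$&$V_0$&$\zeta_0$&$\nu^2$&$\kappa$&$R_+\le$&$R_-\ge$\\\hline
\eqref{NLW}&2&2.08&6.99&2.08&1.6&4.5&2&$-0.28$&0.36\\
&3, $N=1$&3.04&6.83&5&1.07&5&4/3&0.39&0.44\\
&3, $N\ge2$&3.04&6.83&4.48&1.11&5&4/3&0.43&0.49\\
&4&3.31&6.93&4.57&1.8&5&2&$-1.5$&1.1\\
&5&3.22&6.74&5.9&1.28&4.4&3/2&0.62&0.78\\
&6&2.86&6.16&5.34&2&4&2&$-1.3$&1.7\\
&7&2.36&5.18&4.82&1.61&3.2&2&0.8&0.99\\
&8&1.90&3.80&3.70&2.5&3&2&$-0.5$&2.7\\
&9&1.44&2.01&1.99&2.2&1.2&2&1.0&1.5\\\hline
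\eqref{WM}&2&1.25&1.75&1.25&2.5&2&2&$-0.8$&0.47\\
&3&1.59&2&1.59&1.7&2&2&0.35&0.68\\
&4&1.21&1.75&1.21&2.5&2&2&0.05&1.3\\
&5&0.33&1&0.33&2.5&1&2&0.75&1.5
\end{tabular}
\medskip
\caption{Constants for Lemma \ref{zeros}. In every row $R_+<R_-$.}\label{tab}
\end{table}

\begin{proof}
Put $V=g'(h)-\gamma^2$, $q=h'/\sinh^\gamma z$ and $\phi=\psi/\sinh^\gamma z$. Then
\begin{equation}\label{normal}
q''+(V-\gamma(\gamma-1)\sigma)q=0,\qquad\phi''+(V-\gamma(\gamma+1)\sigma)\phi=0 .
\end{equation}
The \emph{first swing} runs from $z=\infty$ to the largest zero of $h'$, or to the cone if there is none. By Sturm comparison, $\psi>0$ on it, including at that zero. Since $(h'/\sinh^{2\gamma}z)'=-g(h)/\sinh^{2\gamma}z$, the first swing continues as long as $h<0$. This settles the case $N=0$.

Let $N\ge1$. The function $v=g(h)/h'=\gamma C-q'/q$ satisfies
\[
v'=g'(h)-2\gamma Cv+v^2,\qquad v(\infty)=m>\gamma,
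\]
and vanishes at the largest zero of $h$. Let $z^*$ be the largest point where $v=\gamma$. There $h<0$ and $v'\ge0$, which gives $V(z^*)>0$. Hence $g'(0)>\gamma^2$, that is,
\begin{equation}\label{dims}
m\le9\ \text{ for \eqref{NLW}},\qquad m\le5\ \text{ for \eqref{WM}}.
\end{equation}

\emph{Step 1: amplitudes.} We show that $V_-\le V\le V_+$ on $(0,z^*]$. We also show that $V\ge V_0$ below the smallest zero of $h$.

While $h$ increases in the time $-z$, the speed $p=|h'|$ satisfies $p\,dp/dh\le-2\gamma p-g(h)$, and symmetrically while $h$ decreases. For $K>\gamma^2$ put $\vartheta=\arccos(\gamma/\sqrt K)$. Phase-plane comparison with $\ddot h+2\gamma\dot h+Kh=0$ gives two rules.
\begin{itemize}
\item[(a)] If $|g|\ge K|h|$, a passage through $0$ with speed $p$ is followed by an amplitude of at most $pK^{-1/2}e^{-\vartheta\cot\vartheta}$.
\item[(b)] If $|g|\le K|h|$, an amplitude $A$ is followed by a passage with speed at most $AK^{1/2}e^{-(\pi-\vartheta)\cot\vartheta}$.
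\end{itemize}
Let $G=\max_{[h_\infty,0]}|g|$, which equals $2m/\sqrt{27}$ resp.\ $m$, and take $K=g'(0)$. Before the first passage we have $p\le G/2\gamma$ and $g(h)\ge Kh$. Compare with the linear orbit issuing from $(h,p)=(-G/K,G/2\gamma)$. This bounds the first passage speed by $p_1$, and bounds $p+\gamma h$ before that passage by $c$, where
\[
p_1=\frac G{2\gamma}e^{-(\pi-2\vartheta)\cot\vartheta},\qquad c=\frac G{2\gamma}\sin\vartheta\;e^{-(\frac\pi2-\vartheta)\cot\vartheta}.
\]

For wave maps, $|g|=\gamma p\le G/2$ and $g'>0$ at $z^*$, so $h(z^*)\ge-\pi/6$. If $m\ge3$, then $p_1<0.63$, and decay of the energy keeps $|h|\le\pi/6$ afterwards. If $m=2$, then $p_1<1.53$, and (a) with $K=1.8$ gives $|h|\le0.71$. These bounds give the tabulated values.

For \eqref{NLW}, at $z^*$ we have $\int_h^0V\,dh=\gamma(p+\gamma h)\le\gamma c$. Since $0\le dV/dh\le6m$ on this range,
\[
V(z^*)^2\ge(2m-\gamma^2)^2-12m\gamma c .
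\]
By (a) with $K=2m$, the first amplitude is at most
\[
A=0.2404,\ 0.0968,\ 0.0479,\ 0.02413,\ 0.0112,\ 0.0042,\ 0.00094,\ 0.00004\qquad(m=2,\dots,9).
\]
The potential energy is a multiple of $(g'(h)-2m)^2$. So $|g'(h)-2m|$ never again exceeds its value at a turning point. For $m=2,3,5$ we also apply (b) with $K=g(A)/A$ and then (a) with $K=|g(-A')|/A'$. This bounds the second amplitude by $A'=0.15,\ 0.029,\ 0.003$, respectively. The columns $V_\pm$ and $V_0$ follow. For $m=3$ and $N\ge2$ we also obtain $V\le5.52$ after the second passage.

\emph{Step 2: smoothness at the cone.} The functions $h_j=\partial_y^jh$ are smooth up to $y=1$. For $j\ge1$ they solve
\begin{equation}\label{hj}
h_j''-2(\gamma-j)Ch_j'+(V+(\gamma-j)^2)h_j+n_j=0 .
\end{equation}
Here $n_1=0$ and $n_2=g''h_1^2$. For \eqref{NLW} we also need $n_3=3g''h_1h_2+g'''h_1^3$ and $n_4=g''(3h_2^2+4h_1h_3)+6g'''h_1^2h_2$, where $g''\le6m(1+A)$ and $g'''=6m$. At $z=0$ the equations reduce to
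\begin{equation}\label{rec}
(m-2)h_1=g(h),\qquad(m-2-2j)h_{j+1}=(V+(\gamma-j)^2)h_j+n_j .
\end{equation}
For $m\ge6$, inserting $|h_1(0)|\le g(A)/(m-2)$ and $V\ge V_0$ gives $|n_j(0)|\le\frac12|h_j(0)|$ for $j\le\frac m2-1$. So in all cases, if $h(0)\ne0$, the right-hand sides in \eqref{rec} have the sign $\varsigma$ of $h(0)$ for $0\le j\le\frac m2-1$.

If $m$ is even, the last of the corresponding left-hand sides vanishes. Hence $h(0)=0$ and $h\sim\mathrm{const}\cdot z^m$. If $m$ is odd, this behaviour is not smooth in $y$. Hence $h(0)\ne0$, and $h_0,\dots,h_\gamma$ all have the sign $\varsigma$ at $z=0$. In both cases $|h|$ increases near $z=0$. Moreover $hh''<0$ at every critical point in $z>0$. So the zeros of $h$ and $h'$ interlace, $N$ is finite, and $h'$ has $N$ zeros. Let $\zeta$ be the smallest positive zero of $h$. Then $h'$ has $N-1$ zeros in $(\zeta,\infty)$.

\emph{Step 3: $\zeta\ge\zeta_0$.} Put $K_0=\frac12(g'(0)+V_++\gamma^2)$, so that $g(h)/h\le K_0$ on $(0,\zeta)$.

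Let $m$ be even. The function $h/\sinh^\gamma z$ solves the second equation in \eqref{normal} with $g(h)/h$ in place of $g'(h)$. Since $\sigma\ge z^{-2}-\frac13$, Sturm comparison gives
\[
\zeta\ge\mathsf j_{m/2}\big(K_0-\gamma^2+\tfrac13\gamma(\gamma+1)\big)^{-1/2}\ge\zeta_0 .
\]
Here $\mathsf j_1,\dots,\mathsf j_4$ are the first zeros of the Bessel functions; they exceed $3.83$, $5.13$, $6.38$, $7.58$.

Let $m$ be odd, and let $z_j$ be the smallest zero of $h_j$ for $j\le\gamma$. By Rolle's theorem, $0=:z_{\gamma+1}<z_\gamma<\dots<z_0=\zeta$. Put $M_j=\max_{[0,z_j]}|h_j|$, and $K_j=V_++(\gamma-j)^2$ for $j\ge1$. Suppose that $\varsigma n_j\le\epsilon_jM_j$ on $[0,z_j]$, where $n_0=0$. We claim that
\begin{equation}\label{chain}
z_\gamma\ge\frac1{\sqrt{K_\gamma}}\arccos\frac{\epsilon_\gamma}{K_\gamma+\epsilon_\gamma},\qquad
z_j\ge z_{j+1}+\frac{K_j}{K_j+\epsilon_j}\cdot\frac3{2\sqrt{K_j}+(\gamma-j)\coth z_{j+1}}\quad(j<\gamma).
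\end{equation}
Start at a point $\bar z\ge z_{j+1}$ where $|h_j|=M_j$. Let $w=\varsigma h_j+\epsilon_jM_j/K_j$ and $b=(\gamma-j)\coth z_{j+1}$, with $b=0$ for $j=\gamma$. The function $u=-w'/w$ vanishes at $\bar z$, and $u'\le u^2+2bu+K_j$ wherever $u\ge0$. So $w/w(\bar z)$ stays above the solution of $\bar w''-2b\bar w'+K_j\bar w=0$ with data $(1,0)$ at $\bar z$. This solution is concave until it vanishes, which takes the time
\[
\int_0^\infty\frac{du}{u^2+2bu+K_j}\ge\frac3{2\sqrt{K_j}+b}.
\]
(Substitute $u=\sqrt{K_j}\,\tau/(1-\tau)$ and use Jensen's inequality.) Since $w(z_j)/w(\bar z)=\epsilon_j/(K_j+\epsilon_j)$, the claim follows.

We can take $\epsilon_0=\epsilon_1=0$. For wave maps we can also take $\epsilon_2=0$, because $\varsigma g''\le0$. Then \eqref{chain} gives $\zeta\geq1.74$ for $m=3$ and $\zeta\geq2.79$ for $m=5$.

For \eqref{NLW} with $m\ge5$, the choice $\epsilon_j=1$ for $j\ge2$ gives the following lower bounds for $z_\gamma,\dots,z_0$:
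\begin{align*}
m=5:&\quad0.555,\ 0.952,\ 1.28;\\
m=7:&\quad0.618,\ 0.998,\ 1.343,\ 1.61;\\
m=9:&\quad0.869,\ 1.328,\ 1.684,\ 1.988,\ 2.2.
\end{align*}
To justify this choice at stage $j$, we may assume that $z_j$ is below the listed bound. We have $h_2=0$ where $|h_1|=M_1$, so \eqref{ode} gives $M_1\le g(A)/(m-2)$. In the same way, \eqref{hj} gives $M_2\le2.3M_1$ for $m=9$. By \eqref{rec}, $|h_{i-1}(0)|\le r_0|h_i(0)|$ for $2\le i\le\gamma$, with $r_0=0.15,\ 0.35,\ 0.6$ for $m=5,7,9$. On $[0,z_j]$ we therefore have
\[
\max|h_{i-1}|\le(r_0+\cosh z_j-1)\max|h_i|\qquad(2\le i\le j).
\]
Inserting these bounds into $n_j$ gives $|n_j|\le0.85M_j$ in every case.

For \eqref{NLW} with $m=3$ and $N\ge2$, use \eqref{chain} with $5.52$ in place of $V_+$. This gives $\zeta\ge1.11$. For $N=1$ we compare with the profile \eqref{explicit}, which has $\max V=6$ and $\zeta>1.12$. For every $a>0$, the maximum of $h$ over $[z,\infty)$ is attained on the first swing, where $\partial_ah>0$. So this maximum increases with $a$. Hence either $\zeta>1.12$, or $V\le6$ everywhere. In the second case \eqref{chain}, with $6$ in place of $V_+$, gives $\zeta\ge1.07$.

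\emph{Step 4: the interval $(0,\zeta]$.} Let $C_0$ and $\sigma_0$ be the values of $C$ and $\sigma$ at $\zeta_0$. We claim that if $\phi$ has no zero in $(0,\zeta]$, then
\begin{equation}\label{Rplus}
\frac{\phi'}\phi(\zeta)\le R_+:=\frac1{\zeta_0}\bigg(\gamma+1-\cfrac{x^2}{m+2-\cfrac{x^2}{m+4-x^2/(m+6)}}\bigg),
\end{equation}
where $x^2=\zeta_0^2V_0+\gamma(\gamma+1)(1-\zeta_0^2\sigma_0)$.

Indeed, replace $V$ by $V_0$ in the second equation of \eqref{normal}, and let $R$ be the logarithmic derivative of the solution that behaves like $z^{\gamma+1}$. Sturm comparison shows that $R$ is finite and $\phi'/\phi\le R$ on $(0,\zeta]$. Differentiating the Riccati equation for $R$ shows that $R$ decreases. Since $z^{-2}-\sigma$ decreases, a second comparison, with $\sqrt z\,J_{m/2}(xz/\zeta_0)$ on $(0,\zeta_0]$, gives
\[
\zeta_0R(\zeta_0)\le\gamma+1-xJ_{m/2+1}(x)/J_{m/2}(x).
\]
Truncating the continued fraction of this Bessel quotient yields \eqref{Rplus}.

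\emph{Step 5: the interval $[\zeta,\infty)$.} On $[z^*,\infty)$, the function $\lambda=q'/q-\phi'/\phi$ is positive and tends to $0$ at infinity. It satisfies
\[
\big(\lambda-2\gamma(C-1)\big)'=\lambda\,(\lambda-2q'/q),\qquad q'/q\le\gamma(C-1).
\]
If $\lambda-2\gamma(C-1)$ were positive somewhere, it would increase from there on and could not tend to $0$. Hence $\lambda\le2\gamma(C-1)$ on $[z^*,\infty)$.

Define Pr\"ufer angles by $\nu\cot\theta_q=q'/q$ and $\nu\cot\theta=\phi'/\phi$, with values in $(0,\pi)$ at $z^*$. By Sturm comparison, $\ell=\theta-\theta_q\ge0$. Also $\ell(z^*)\le\lambda(z^*)/\nu$. Put $B=(V-\gamma(\gamma-1)\sigma-\nu^2)/\nu$ and $S=2\gamma\sigma/\nu$. Maximising over $\theta$ gives
\[
-\ell'=S\sin^2\theta-B\sin\ell\,\sin(2\theta-\ell)\le\frac S2+\Big(\frac{S^2}4+B(B-S)\sin^2\ell\Big)^{1/2}.
\]
The tabulated $\nu$ and $\kappa$ satisfy
\[
B(B-S)<(1-\kappa^{-1})(C+1)^2\qquad\text{for }V_-\le V\le V_+,\quad0\le\sigma\le\sigma_0 .
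\]
The left side minus the right side is separately convex in $V$ and $\sigma$, so only the four corners need checking. Let $\bar\ell=2\kappa\gamma(C-1)/\nu=\kappa S/(C+1)$. At any point of $[\zeta,z^*]$ where $\ell=\bar\ell$, we obtain $-\ell'<\kappa S=-\bar\ell'$. Since $\ell(z^*)<\bar\ell(z^*)$, it follows that $\ell\le\bar\ell$ on $[\zeta,z^*]$.

At $\zeta$ we have $q'/q=\gamma C$ and $C\le C_0$. In each row the argument of the tangent below is positive. Therefore $\phi$ has $N-1$ zeros in $[\zeta,\infty)$, as $q$ does, and
\[
\frac{\phi'}\phi(\zeta)\ge R_-:=\nu\tan\Big(\arctan\frac{\gamma C_0}\nu-\frac{2\kappa\gamma(C_0-1)}\nu\Big).
\]
As $R_->R_+$, Step 4 shows that $\phi$ has a further zero in $(0,\zeta)$.
\end{proof}

\section{Strichartz estimates}\label{s5}

At unit frequency we use the norm
\[
\|v\|_S=\|\partial v\|_{L^\infty L^2\cap L^2L^\infty}+\|\langle X\rangle^{-3/2}Zv\|_{L^2L^2}+\|\Box v\|_{L^1L^\infty+L^2L^\infty}.
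\]
If $d=3$, then throughout this section $L^\infty_x$ stands for $\sup_\rho\|\cdot(\rho\,\cdot)\|_{L^2(\Sp^2)}$. Convolution with Schwartz functions is bounded in this norm.

\subsection{Unit frequency}

\begin{lemma}\label{unit}
Let $v$ be defined on $[t_0,T]\times\R^d$, $t_0>0$, with spatial frequencies in $\frac12\le|\xi|\le2$. Put $G=\Box v+2\cdot1_{t\ge1}A^\alpha\partial_\alpha v$. Then, uniformly in $t_0$ and $T$,
\[
\|v\|_S\lesssim\|\partial v(t_0)\|_{L^2}+\|G\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
Normalise the right-hand side to $1$. For $t\le1$, the free energy estimate and Bernstein's inequality suffice. So let $t_0\ge1$. Then $D^\alpha D_\alpha v=G+O(t^{-2})v$ and $\|v\|_{L^2}\lesssim\|Dv\|_{L^2}$. By \eqref{energy} and Gronwall's inequality,
\[
\|(v,\partial v)\|_{L^\infty L^2}+\|D^\alpha D_\alpha v\|_{L^1L^2}\lesssim1.
\]
The bound on $\Box v$ follows from the others by applying a frequency cutoff to the equation.

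\emph{The bound on $Zv$.} We use a weighted form of Morawetz's conformal identity. Let $T_{\alpha\alpha'}$ be the stress tensor built from $Dv$, and put
\[
K=|X|^2\partial_t+2tx\cdot\nabla,\qquad\mc P_\alpha=T_{\alpha\alpha'}K^{\alpha'}+(d-1)t\langle v,D_\alpha v\rangle.
\]
Since $K$ is conformal Killing and the curvature lies in $\mc S^{-2}$,
\[
|\partial^\alpha\mc P_\alpha|\lesssim|X|^2|D^\alpha D_\alpha v|(|v|+|Dv|)+|v||Dv| .
\]
The weight $w=(2t+|X|)^{-2}$ satisfies $-\partial_tw\ge2|\nabla w|$. The dominant energy condition therefore gives
\[
-\partial^\alpha w\,T_{\alpha\alpha'}K^{\alpha'}\gtrsim|X|^{-3}T_{0\alpha'}K^{\alpha'}\ge\tfrac12|X|^{-3}\sum_Z|Z^\alpha D_\alpha v|^2 .
\]
Integrate $\partial^\alpha(w\mc P_\alpha)$ over the time slab. The boundary terms and all remaining terms are $O(1)$. Since $Z^\alpha D_\alpha v=Zv+O(|v|)$, we obtain $\||X|^{-3/2}Zv\|_{L^2L^2}\lesssim1$.

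\emph{The $L^2L^\infty$ bound for $d\ge4$.} Let $\gamma^1,\dots,\gamma^d$ be anticommuting Hermitian matrices with square $1$, acting on an additional tensor factor. Put $\mc D_\pm=D_t\pm\gamma^jD_j$. The propagator $U(t,t')$ of either operator is unitary on $L^2$. Fix a radial $0\le\eta\in C_c^\infty(\B_{1/2})$, $\eta\neq0$. Then $\hat\eta>0$ on $|\xi|\le2$.

Let $\Psi$ solve $\mc D_\pm\Psi=0$, with $\Psi(t')$ equal to $\eta(\cdot-x_0)$ times a unit vector, where $t'\ge1$. Let $\Gamma$ denote the translations, Lorentz fields and scaling field centred at $(t',x_0)$. We add to them the usual constant matrices, so that they map free Dirac solutions to free Dirac solutions. On the support of $\Psi$, for $t\ge t'$, the coefficients of $\Gamma$ are $O(t)$. Every iterated commutator of these fields with the potential is thus $O(t^{-1})$ there. Hence
\[
|\mc D_\pm\Gamma^j\Psi|\lesssim t^{-1}\sum_{i<j}|\Gamma^i\Psi|,\qquad\text{and by induction}\qquad\|\Gamma^j\Psi(t)\|_{L^2}\lesssim\big(1+\log\tfrac t{t'}\big)^j .
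\]
The Klainerman--Sobolev inequality \cite{K} bounds $(1+t-t')^{(d-1)/2}|\Psi|$ by the sum of these norms over $j\le\frac d2+1$. Since $t/t'\le1+t-t'$, we obtain
\[
\|\eta*U(t,t')(\eta*F)\|_{L^\infty}\lesssim\langle t-t'\rangle^{-5/4}\|F\|_{L^1}.
\]
For $t<t'$ the same bound follows by taking adjoints. By $TT^*$, Young's inequality and Duhamel's formula, every $\Psi$ satisfies
\[
\|\eta*\Psi\|_{L^2L^\infty}\lesssim\|\Psi(t_0)\|_{L^2}+\|\mc D_\pm\Psi\|_{L^1L^2}.
\]
Tensor $v$ with a fixed unit vector and apply this to $\Psi=\mc D_\mp v$, using $\mc D_\pm\mc D_\mp=D^\alpha D_\alpha+O(t^{-2})$. The terms $O(t^{-1})v$ lie in $L^2L^2$. So the sum and the difference of the two estimates control $\eta*\partial_tv$ and $\eta*\gamma^j\partial_jv$ in $L^2L^\infty$. From these, $\partial v$ is recovered by convolution with Schwartz functions.

\emph{The $L^2L^\infty$ bound for $d=3$.} In $|x|\ge t/2$ it follows from the trace inequality $\|F(\rho\,\cdot)\|_{L^2(\Sp^2)}\lesssim\rho^{-1}\|F\|_{H^1}$. In $|x|\le t/2$ we use the endpoint estimate of \cite{MNNO}: free waves on $\R^{1+3}$ satisfy
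\[
\|v_0\|_{L^2_tL^\infty_\rho L^2(\Sp^2)}\lesssim\|v_0[0]\|_{\dot H^1\times L^2}.
\]
After a frequency cutoff, this handles the data and $G$. The remaining source $G'$ is the frequency cutoff of $-2A^\alpha\partial_\alpha v$. By \eqref{null} and the bound on $Zv$, we have $\||X|^{1/2}(G',\nabla G')\|_{L^2L^2}\lesssim1$. So the pieces $G'_l$ of $G'$ in $|X|\simeq2^l$ satisfy $\sum_l\|G_l'\|^2_{L^1H^1}\lesssim1$. By Huygens' principle, the Duhamel integral of $G'_l$ meets $|x|\le t/2$ only for $t\simeq2^l$. The endpoint estimates for the pieces can therefore be summed in $\ell^2$.
\end{proof}

\subsection{Estimates in the critical space}
Define
\[
\|\phi\|_{\mc X}=\|\phi[1]\|_{\mc H}+\|J\phi\|_{\mc F}+\|\phi\|_Y,\qquad c_k(\phi)=2^{k\beta}\|(P_k\phi)^{(k)}\|_S .
\]
Proposition \ref{LED} provides a bounded linear map $\mc T:\mc H\times\mc F\to\mc X\times\R^N$, $(\mb f,F)\mapsto(\phi,\mu)$.

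\begin{proposition}\label{Str}
On $[1,\infty)$, and uniformly on the intervals $[1,T]$,
\[
\|c_k(\phi)\|_{\ell^2}+\sup_t\|\phi[t]\|_{\mc H_t}\lesssim\|\phi\|_{\mc X}.
\]
If $A=0$, then also $\|\Box\phi\|_{\mc F}\lesssim\|\phi\|_{\mc X}$. For $k\ge3$,
\begin{equation}\label{high}
c_k(\phi)\lesssim2^{k(s-1)}\big(\|P_k\partial\phi(1)\|_{L^2}+\|P_kJ\phi\|_{L^1L^2}\big)+2^{-3k/4}\|\phi\|_{\mc X}.
\end{equation}
\end{proposition}

\begin{proof}
Write $J=\Box+2A^\alpha\partial_\alpha+W'$ with $W'\in\mc S^{-2}$, and work on $[1,T]$. The operator $J-\Box$ is bounded from $\mc H$ to $\dot H^{s-1}$. By local theory, $e_k=2^{k(s-1)}\|\partial P_k\phi\|_{L^\infty L^2}\le c_k$ is therefore square summable. Put
\[
G_k=P_k(W'\phi+2A^\alpha\partial_\alpha\phi)-2\cdot1_{t\ge2^{-k}}A^\alpha\partial_\alpha P_k\phi,\qquad g_k=2^{k(s-1)}\|G_k\|_{L^1L^2}.
\]
For every $k$, Lemma \ref{unit} gives \eqref{high} with $g_k$ as the last term.

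Split $A$ and $W'$ smoothly into pieces $A_l$, $W_l'$ supported in $2^{l-1}\le|X|\le2^{l+1}$, $l\ge0$. Let $g_{k,l}$ be their contribution to $g_k$. We claim that
\begin{equation}\label{gkl}
g_{k,l}\lesssim2^{(k+l)(s-1)}\tilde y_l,\qquad\text{and}\qquad g_{k,l}\lesssim2^{-3(k+l)/4}(\tilde e_{-l}+\tilde y_l)\quad\text{if }k+l\ge3 .
\end{equation}
Rescale so that $l=0$. The first bound is the direct $L^2$ estimate. For the last term of $G_k$, which occurs only if $k\ge-1$, it uses the rapid decay of the kernel of $P_k$.

For the second bound write $\phi=P_{\le0}\phi+P_{>0}\phi$. The high part satisfies $\|\partial P_{>0}\phi\|_{L^\infty H^{s-5/4}}\lesssim\tilde e_0$. By Bernstein's inequality, all spatial derivatives of $\partial P_{\le0}\phi$ are $O(\tilde e_0)$. The local $L^2$ norm of $P_{\le0}\phi$ is $O(\tilde e_0+\tilde y_0)$. Consequently, each of
\[
\|P_k(W'_0\phi)\|_{L^2},\qquad2^{-k}\|P_k(A_0^\alpha\partial_\alpha\phi)\|_{L^2},\qquad\|[P_k,A_0^\alpha]\partial_\alpha\phi\|_{L^2}
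\]
is $O(2^{-k(s-1/4)}(\tilde e_0+\tilde y_0))$; here the commutator gains one derivative. The second expression is needed only for $t\le2^{-k}$, and the time integration supplies its factor $2^{-k}$. This proves \eqref{gkl}.

Use the first bound for $k+l\le M$ and the second otherwise. This gives $\|g\|_{\ell^2}\lesssim2^{-3M/4}\|e\|_{\ell^2}+C_M\|\phi\|_Y$. For large $M$ the first term is absorbed, and all assertions follow.
\end{proof}

\section{Nonlinearity control and proof of the main results}\label{s6}

We use an elementary summation rule. If $\|\nabla^jF_k\|_{L^pL^2}\le2^{k(j+1-s)}a_k$ for $0\le j\le d$, then, since $s\ge\frac32$,
\begin{equation}\label{sum}
2^{k(s-1)}\Big\|P_k\sum_{k'}F_{k'}\Big\|_{L^pL^2}\lesssim\sum_{k'\le k}2^{k'-k}a_{k'}+\sum_{k'>k}2^{(k-k')/2}a_{k'} .
\end{equation}

\subsection{Cubic wave equation}

\begin{proof}[Proof of Theorem \ref{thm:NLW}]
Put $b_k(\phi)=2^{ks}\|P_k\phi\|_{L^\infty L^2}+2^{-k/2}\|P_k\phi\|_{L^2L^\infty}$, so that $b_k\lesssim c_k$. We also have $b_k(u^*)\lesssim1$. Indeed, by scaling it suffices to take $k=0$ on $t>0$. The part of $u^*$ in $|X|\lesssim1$ lies in $L^\infty L^1$. The rest is $O(\langle t\rangle^{-1})$ and has its $d$-th derivatives in $L^\infty L^2$.

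In a product of three functions, group the terms by the highest frequency $2^k$. Place that factor in $L^\infty L^2$, and bound the other two by $\|P_{\le k}\phi\|_{L^2L^\infty}\lesssim2^{k/2}\tilde b_k(\phi)$. By \eqref{sum},
\[
\|\phi_1\phi_2\phi_3\|_{\mc F}\lesssim\|\tilde b_k(\phi_1)\tilde b_k(\phi_2)\tilde b_k(\phi_3)\|_{\ell^2}.
\]
So $\mc N(\phi)=3u^*\phi^2+\phi^3$ is a bounded polynomial map $\mc X\to\mc F$ that vanishes to second order. On short intervals the $L^2L^\infty$ factors are small, and the same estimate gives uniqueness of solutions.

The analytic implicit function theorem now solves $(\phi,\mu)=\mc T(\mb f,\mc N(\phi))$ uniquely near zero, with $\|\phi\|_{\mc X}+|\mu|\lesssim\|\mb f\|_{\mc H}$. By \eqref{pert} and Proposition \ref{Str}, this proves (1). The same proposition gives $\Box\phi\in\mc F$. The $\mc F$ norm over $[T,\infty)$ tends to zero by dominated convergence, so the Duhamel integral converges in $\mc H$. This proves (2).

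The derivative $D\mu(0)$ maps $\mb h_j$ to minus the $j$-th unit vector. So $\mu$ is a submersion for small $\delta$, and $\mc M$ has co-dimension $N$. Let $\phi$ be a solution with $\sup_t\|\phi[t]\|_{\mc H}<\delta$, and let $\nu(T)$ be the $\mc F$ norm of $J\phi$ on $[1,T]$. By \eqref{twosided}, $\nu\lesssim(\delta+\nu)^2+(\delta+\nu)^3$. Since $\nu$ is continuous and $\nu(1)=0$, we obtain $\|\phi\|_{\mc X}\lesssim\delta$. The uniqueness in Proposition \ref{LED} gives $(\phi,0)=\mc T(\phi[1],\mc N(\phi))$. Hence $\mu(\phi[1])=0$.
\end{proof}

\subsection{Wave maps equation}
For $n=3$ we adopt the following convention. The norms of $\mc H$, $\mc F$ and $\mc X$ include two derivatives $\Omega$, and $L^q_x$ stands for $L^q(\rho^2d\rho;H^2(\Sp^2))$. The action $\Phi\mapsto O^{-1}\Phi(t,Ox)$ of $O(n)$ commutes with $J$ and fixes the $\mb h_j$, so it commutes with $\mc T$. Propositions \ref{LED} and \ref{Str} therefore hold in these norms. H\"older's inequality holds because $H^2(\Sp^2)$ is an algebra.

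\subsubsection{Paths and their development}
Write $\|F\|_{k,E}=\sum_{j\le n}\|\nabla^jF^{(k)}\|_E$ and
\[
\|v\|_{S^+}=\|v\|_S+\|v\|_{L^\infty L^2\cap L^2L^\infty}+\|(v,\partial v)\|_{L^\infty L^\infty}.
\]
For $\sigma\in\R$ we always put $k=\lceil\sigma\rceil$. A \emph{path} is a piecewise continuous family $(\Phi_\sigma)_{\sigma\in\R}$ of $\mathfrak p$-valued functions on $t\ge1$ such that
\[
\operatorname{supp}\Phi_\sigma\subset\{2^k|X|\ge\tfrac14\},\qquad z_k:=\sup_{k-1<\sigma\le k}\|\Phi_\sigma\|_{k,S^+}\in\ell^2 .
\]
Write $\|z\|=\|z\|_{\ell^2}$ and $\Phi_{\le\sigma}=\int_{-\infty}^\sigma\Phi_{\sigma'}d\sigma'$. Locally in $X$, a path vanishes for very negative $\sigma$. So we may define $R(\sigma)$ by $\partial_\sigma R=R\Phi_\sigma$ and $R(-\infty)=R^*$. Let $\omega(\sigma)=R^{-1}\partial R$ and $E_\sigma=(J_{\omega(\sigma)}-J)\Phi_\sigma$.

\begin{lemma}\label{develop}
Let $\|z\|$ be small. Then
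\begin{equation}\label{E}
\|E_\sigma\|_{k,L^1L^2}\lesssim2^{2k}\|z\|z_k .
\end{equation}
The function $\mc R=\int E_\sigma d\sigma\in\mc F$ depends analytically on the path, and $\|\mc R\|_{\mc F}\lesssim\|z\|^2$. The limits $\Phi=\lim\Phi_{\le\sigma}$ and $u=\lim R(\sigma)e$ exist, and
\begin{equation}\label{ubounds}
\|u-u^*\|_Y+\sup_t\|u[t]-u^*[t]\|_{\mc H_t}\lesssim\|z\|,\qquad\|\partial(u-u^*)\|_{L^2L^\infty}\lesssim\sum_k2^{k/2}z_k .
\end{equation}
If $J\Phi+\mc R=0$, then $u$ solves \eqref{WM} in the sense of distributions.
\end{lemma}

\begin{proof}
For $k'\le k$ we have $\|F\|_{k,L^pL^\infty}\le2^{(k-k')/p}\|F\|_{k',L^pL^\infty}$. Let $E$ be a sum or an intersection of spaces $L^pL^\infty$ with $j-\frac1p\ge\frac12$. Since $\|\Phi_\sigma\|_{k,L^\infty L^\infty}$ is small, a Neumann series gives the following rule. If $\partial_\sigma\xi=[\xi,\Phi_\sigma]+F_\sigma$ and $\xi(-\infty)=0$, then
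\begin{equation}\label{volterra}
\|F_\sigma\|_{k,E}\lesssim2^{jk}z_k\quad\Longrightarrow\quad\|\xi(\sigma)\|_{k,E}\lesssim2^{jk}\tilde z_k .
\end{equation}

On $\{2^k|X|\ge\frac14\}$, the functions $2^{-k}\omega^*$ and $2^{-2k}\partial\omega^*$ are bounded in $\|\cdot\|_{k,L^2L^\infty\cap L^\infty L^\infty}$. Put $\eta=\omega-\omega^*$. By \eqref{var},
\begin{align*}
\partial_\sigma\eta&=[\eta,\Phi_\sigma]+\partial\Phi_\sigma+[\omega^*,\Phi_\sigma],\\
\partial_\sigma\partial^\alpha\eta_\alpha&=[\partial^\alpha\eta_\alpha,\Phi_\sigma]+\Box\Phi_\sigma+[\omega^\alpha,\partial_\alpha\Phi_\sigma]+[\partial^\alpha\omega^*_\alpha,\Phi_\sigma].
\end{align*}
Two applications of \eqref{volterra} yield
\begin{equation}\label{eta}
\|\eta\|_{k,L^2L^\infty\cap L^\infty L^\infty}\lesssim2^k\tilde z_k,\qquad\|\partial^\alpha\eta_\alpha\|_{k,L^1L^\infty+L^2L^\infty}\lesssim2^{2k}\tilde z_k .
\end{equation}
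The $\mathfrak k$-part $a$ of $\eta$ satisfies $\partial_\sigma a=[q,\Phi_\sigma]$. Thus $a=[q^*,\Phi_{\le\sigma}]+b$ with $\partial_\sigma b=[q-q^*,\Phi_\sigma]$. Also $\partial_\sigma\partial^\alpha a_\alpha=[q^\alpha,\partial_\alpha\Phi_\sigma]+[\partial^\alpha q_\alpha,\Phi_\sigma]$. These right-hand sides are products, so \eqref{eta} gives
\begin{equation}\label{ab}
\|b\|_{k,L^1L^\infty}\lesssim2^k\sum_{k'\le k}\tilde z_{k'}z_{k'}\lesssim2^k\|z\|^2,\qquad\|\partial^\alpha a_\alpha\|_{k,L^1L^\infty}\lesssim2^{2k}\tilde z_k .
\end{equation}
Expanding $J_\omega-J$ gives
\[
E_\sigma=2\big[[q^{*\alpha},\Phi_{\le\sigma}],\partial_\alpha\Phi_\sigma\big]+2[b^\alpha,\partial_\alpha\Phi_\sigma]+[\partial^\alpha a_\alpha,\Phi_\sigma]+\dots,
\]
where the dots are trilinear in $(\omega^*,\eta,\Phi_\sigma)$ or in $(\eta,\eta,\Phi_\sigma)$. In all terms but the first, place $\Phi_\sigma$ in $L^\infty L^2$ and use \eqref{eta} and \eqref{ab}.

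By \eqref{null}, the first term is bilinear in $\Phi_{\le\sigma}$ and $Z\Phi_\sigma$, with coefficients in $\mc S^{-2}$. We place $|X|^{-3/2}Z\Phi_\sigma$ in $L^2L^2$. For the other factor, the support condition on the shells $|X|\simeq2^l$ gives
\[
\||X|^{-1/2}\Phi_{\le\sigma}\|^2_{L^2L^\infty}\lesssim\sum_l\Big(\sum_{k'\ge-l-3}2^{-(k'+l)/2}z_{k'}\Big)^2\lesssim\|z\|^2 .
\]
Each spatial derivative costs at most $2^k$, so \eqref{E} follows. The bound on $\mc R$ follows from \eqref{sum}. These estimates also hold for complex paths, and the Neumann series converge uniformly. Hence $\mc R$ is analytic.

The matrices $R(\sigma)$ are orthogonal and therefore bounded. For $n=3$ we need a bound in $H^2(\Sp^2)$. On the sphere of radius $\rho$, the spherical mean of $\Phi_\sigma$ generates isometries of that space. The remainder has norm $O(z_k\min(2^k\rho,(2^k\rho)^{-1}))$, by the mean value and trace inequalities. This is summable in $k$, so Gronwall's inequality gives the bound.

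Now $\partial R=R\omega$ and \eqref{eta} show that $R_k=\int_{k-1}^kR\Phi_\sigma\,d\sigma$ satisfies
\[
\|(R_k,2^{-k}\partial R_k)\|_{k,L^\infty L^2\cap L^2L^\infty}\lesssim z_k .
\]
It is supported in $2^k|X|\ge\frac14$, so $y_l(\sum_kR_k)\lesssim\sum_{k\ge-l-3}2^{-(k+l)(s-1)}z_k$. Together with \eqref{sum}, this gives \eqref{ubounds}. It also shows that $R(\sigma)$, and likewise $\Phi_{\le\sigma}$, converges with its first derivatives in $L^\infty L^2$ on compact sets.

Finally, \eqref{var} gives $w(\sigma)=J\Phi_{\le\sigma}+\int_{-\infty}^\sigma E_{\sigma'}d\sigma'$. If $J\Phi+\mc R=0$, then $w(\sigma)\to0$ in $H^{-1}_{\rm loc}+L^1_{\rm loc}$ of space-time. Since $R(\sigma)$ is bounded in $H^1_{\rm loc}\cap L^\infty$, we can pass to the limit in \eqref{tension}.
\end{proof}

We need two kinds of paths: one built from an element of $\mc X$, and one that carries the data. Let $\chi$ be smooth, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
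\[
\chi_k=\chi(2^k|X|),\qquad\Lambda_{\le k}=\chi_kP_{\le k},\qquad\Lambda_k=\Lambda_{\le k}-\Lambda_{\le k-1}.
\]

\begin{lemma}\label{Lambda}
For $\Psi\in\mc X$, the family $\sigma\mapsto\Lambda_k\Psi$ is a path with integral $\Psi$ and $\|z\|\lesssim\|\Psi\|_{\mc X}$. For $k\ge1$ we have $z_k\lesssim c_k(\Psi)$.
\end{lemma}

\begin{proof}
We have $\Lambda_k=\chi_kP_k+(\chi_k-\chi_{k-1})P_{\le k-1}$. By Bernstein's inequality, the first term contributes $O(c_k)$. The second occurs only for $k\le0$, and after rescaling it is supported in $\frac12\le|X|\le2$. There $\partial P_{\le k-1}\Psi$ and $\Box P_{\le k-1}\Psi$ are $O(\sum_{j<k}2^{j-k}c_j)$ in the required norms. The local $L^2$ norm of $P_{\le k-1}\Psi=\Psi-P_{\ge k}\Psi$ is $O(y_{2-k}+\tilde c_k)$. Now apply Proposition \ref{Str}.
\end{proof}

\begin{lemma}\label{data}
For data as in Theorem \ref{thm:WM} there is a path $\Theta_\sigma$ whose development has Cauchy data $(u_0,u_1)$ at $t=1$. It satisfies
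\[
\|\Theta_\sigma\|_{k,S^+}+2^{-2k}\|J\Theta_\sigma\|_{k,L^1L^2}\lesssim\theta_k,
\]
where $\|\theta\|_{\ell^2}\lesssim\|\mb f\|_*$ and $\theta_k=O_{\mb f}(2^{-k})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
As in \cite{Tat}, we project regularisations of the data onto the sphere. Only values and first time derivatives at $t=1$ matter. Let $\phi$ be affine in $t$ with $\phi[1]=\mb f$. Let $\theta_k$ be the rescaled $H^{3n}$ norm of $(\Lambda_k\phi,2^{-k}\partial_t\Lambda_k\phi)$ at $t=1$. The proof of Lemma \ref{Lambda} gives the stated bounds on $\theta$.

Let $p_\sigma$ interpolate linearly between the values $p_k=u^*+\Lambda_{\le k}\phi$. We claim that $\frac12\le|p_\sigma|\le2$ at $t=1$ if $\delta$ is small. We have $p_\sigma=p_k+O(\delta)$. Where $2^k|X|\le1$, we have $p_k=u^*+O(\delta)$. Elsewhere $p_k=u^*+P_{\le k}\phi$. This function has gradient $O(2^k)$ within distance $2^{-k-1}$, and it differs from the unit vector $u_0$ by $O(2^{-kn/2}\delta)$ in $L^2$. The claim follows.

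Put $v_\sigma=p_\sigma/|p_\sigma|$ and $B_\sigma=\partial_\sigma v\,v^T-v\,\partial_\sigma v^T$. Solve $\partial_\sigma R=B_\sigma R$ with $R(-\infty)=R^*$. Then $Re=v_\sigma$, the function $\Xi_\sigma=R^{-1}B_\sigma R$ is $\mathfrak p$-valued, and $\partial_\sigma R=R\Xi_\sigma$. Also $v_\sigma[1]\to(u_0,u_1)$, because $|u_0|=1$ and $u_0\cdot u_1=0$.

On $2^k|X|\ge\frac12$, each derivative of $v_\sigma$ costs $O(2^k)$. The same holds for $R$, by induction from $\partial_\sigma(R^{-1}\partial R)=R^{-1}(\partial B_\sigma)R$. For $n=3$, the functions $p_\sigma$ and $R$ are bounded in $H^2(\Sp^2)$ by the spherical mean argument of Lemma \ref{develop}. Since $B_\sigma$ is linear in $\Lambda_k\phi$, the rescaled data $\Xi_\sigma[1]$ are $O(\theta_k)$ in $H^{3n}$. Let $\zeta$ be a smooth cutoff equal to $1$ near $0$. Then
\[
\Theta_\sigma=\zeta(2^k(t-1))\big(\Xi_\sigma(1)+(t-1)\partial_t\Xi_\sigma(1)\big)
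\]
has the same data as $\Xi_\sigma$. After rescaling it lives on a unit time interval, which gives the bounds.
\end{proof}

\subsubsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:WM}]
Choose smooth $\mathfrak p$-valued $h_j$, compactly supported in $|x|<1$ and in $t$, with $h_j[1]=\mb h_j$. Put $\mathsf H_j=R^*h_j(R^*)^{-1}$. Consider pairs $(\Psi,\mu)\in\mc X\times\R^N$ with $\Psi[1]=\sum\mu_j\mb h_j$. To such a pair we attach the path
\[
\Phi_\sigma=\Theta_\sigma+\Lambda_k(\Psi-\mu\cdot h)+1_{k=-2}\,\mu\cdot h .
\]
Its integral is $\Theta+\Psi$, where $\Theta=\int\Theta_\sigma d\sigma$. The middle term has zero data at $t=1$, and $\Theta_\sigma[1]$ vanishes on $\B_1$ for $k\le-2$. So the development has exactly the corrected data of the theorem.

By Lemmas \ref{develop}--\ref{data} and \eqref{sum}, we have $\|J\Theta\|_{\mc F}\lesssim\|\mb f\|_*$ and $\|z\|\lesssim\|\mb f\|_*+\|\Psi\|_{\mc X}+|\mu|$. By Cauchy's estimates, $\mc R$ has Lipschitz constant $O(\|z\|)$. Hence
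\[
(\Psi,\mu)\mapsto\mc T(0,-J\Theta-\mc R)
\]
is a contraction on a ball of radius $O(\|\mb f\|_*)$. At the fixed point, Lemma \ref{develop} gives a weak solution $u$ with the asserted bound. The convergence in similarity coordinates follows from $y_l(u-u^*)\to0$.

It remains to prove smoothness. For $k\ge3$, the estimates \eqref{high}, \eqref{sum} and \eqref{E} give
\[
z_k\le C_{\mb f}2^{-3k/4}+C\|z\|\Big(\sum_{k'\le k}2^{k'-k}z_{k'}+\sum_{k'>k}2^{(k-k')/2}z_{k'}\Big).
\]
Multiply by $\min(2^{2k/3},L)$, take the supremum, absorb, and let $L\to\infty$. This gives $z_k=O(2^{-2k/3})$. By \eqref{ubounds}, $\partial u\in L^2L^\infty$. The local energy estimate for differences then shows that $u$ equals the classical solution as long as the latter exists. Since $\|\partial u\|_{L^2L^\infty}$ controls the growth of all higher energies, the classical solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CR}]
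For radial $\phi$ on $\R^{n+2}$, put $\Phi=x\,\phi(t,|x|)$ on $\R^n$. The Fourier transform of $\Phi$ is a constant times $\xi$ times the $(n+2)$-dimensional transform of $\phi$. With Hardy's inequality on $\R^{n+2}$, this shows that $\|\Phi[t]\|_{\mc H_t}$ is equivalent to the critical norm of $\phi[t]$. Angular derivatives cost nothing on such fields, and $\Lambda_k$ and $\mc T$ preserve them.

At each point the matrices $\Lambda_k\Phi$ commute with each other and with $R^*$. So the development of the path $\Lambda_k\Phi$ is $R^*\exp(\Phi)e$, which is the co-rotational map given by $\varphi^*+\phi$. By \eqref{var}, $J\Phi+\mc R$ equals $x$ times the left-hand side of \eqref{CR}. Thus \eqref{CR} reads $J\Phi=\mc N(\Phi)$ with $\mc N=-\mc R$. The map $\mc N:\mc X\to\mc F$ is analytic near zero and vanishes to second order, and its bounds localise to $[1,T]$.

On co-rotational fields, $J=\Box-m(1-\cos2f)|x|^{-2}$. So the case $A=0$ of Proposition \ref{Str} applies, and the proof of Theorem \ref{thm:NLW} carries over.
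\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All the listed solutions have $N=0$. For the explicit ones this is seen by inspection, and for the others it follows from \eqref{dims}.
\end{proof}

\end{document}
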